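\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
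\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Simple finite weight modules]{Simple finite weight modules over affine Lie superalgebras (arbitrary level)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B10, 17B67.}
\thanks{Key Words: Affine Lie superalgebras, finite weight modules, parabolic induction, loop modules.}

\begin{abstract}
Simple weight modules with finite dimensional weight spaces over an affine Lie superalgebra have been studied class by class, according to the level and to the action of the real root vectors. At level zero, several of the known descriptions require bounded weight multiplicities. In this paper, we treat all these modules at once, with no assumption on the type, the level or the growth of the multiplicities. We prove that every nontrivial one is either parabolically induced from a cuspidal module over a finite dimensional Levi subalgebra, or a summand of the loop module of a tensor product of modules over truncated current superalgebras. We determine exactly which tensor products occur. In particular, we describe the bounded modules, list the types which have cuspidal modules, and show that at level zero either all real roots are hybrid or none is.
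\end{abstract}

\maketitle

\section{Introduction}

An affine Lie superalgebra $\LL$ is obtained from a possibly twisted loop superalgebra of a basic classical simple Lie superalgebra $\fg$ by adding a central element $c$ and a degree derivation $d$; see \cite{vdL}. A basic problem in its representation theory is to describe the simple {\it finite weight modules}, that is, the simple weight modules with finite dimensional weight spaces. The scalar by which $c$ acts on such a module is its {\it level}.

In finite dimensions, parabolic induction reduces the corresponding problem to cuspidal modules \cite{Fe,DMP}, for which we refer to \cite{M2,GG}. For affine Lie algebras, the integrable modules were found by Chari and Pressley \cite{C,CP}, who introduced loop modules, and the modules of nonzero level by Futorny and Tsylke \cite{FT}. A classification at all levels is given in the preprint \cite{DG} of Dimitrov and Grantcharov. In the super case, Eswara Rao and Futorny \cite{EF} treated the untwisted types at nonzero level, and integrable modules of level zero are studied in \cite{EZ,WZ,KRY}.

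Most further work is organized by the action of the real root vectors, each of which is injective or locally nilpotent on a simple module. Let $\delta$ generate the imaginary roots. A real root $\beta$ is {\it hybrid} if both behaviors occur among the roots in $\beta+\bbZ\delta$. Otherwise it is {\it full-injective} or {\it full-locally nilpotent}. When all real roots are hybrid, the module is induced from a finite dimensional subalgebra \cite{Y1,DKYY}. {\it Quasi-integrable} modules, for which one affine component of the even part is hybrid and the other is full-locally nilpotent, are treated at nonzero level in \cite{Y3}.

Our starting point is the paper \cite{DKY} of Daneshvar, Kiamehr and Yousofzadeh. Its main theorem concerns level zero modules over twisted types having both hybrid and full-locally nilpotent roots. For the subalgebra attached to these roots, it gives a description by three successive parabolic inductions, assuming in one case that the multiplicities are bounded. Modules with full-injective roots are treated in \cite{Y2} and, by twisted localization, in the recent paper \cite{Y4}, again under the assumption of bounded multiplicities. Calixto, Futorny and Rocha \cite{CFR} deal with bounded modules over the untwisted algebras of type I, and with all simple finite weight modules over untwisted loop superalgebras without the derivation.

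In this paper, we remove all these restrictions. We prove (Theorem~\ref{main}) that a nontrivial simple finite weight module over any affine Lie superalgebra is of exactly one of the following kinds:
\begin{itemize}
\item[(I)] it is parabolically induced, in one step, from a cuspidal module over a finite dimensional Levi subalgebra;
\item[(II)] it is a summand of the loop module of a tensor product of simple modules over $\fg\otimes\bbC[s]/(s^N)$, placed at distinct points and subject to an explicit condition on their injective roots.
\end{itemize}
The factors in (II) are themselves induced from cuspidal modules over Levi subalgebras of $\fg$, twisted by characters. So the whole problem is reduced to finite dimensional cuspidal theory.

In particular, a single hybrid root already forces the conclusion sought in \cite{DKY}, at any level and without boundedness. This holds for $\LL$ as well as for the subalgebras considered there. It also follows that no simple finite weight $\LL$-module of level zero has both hybrid and non-hybrid real roots, so that quasi-integrable modules exist only at nonzero level. Finally, we determine the bounded and the cuspidal modules. Twisted affine Lie algebras have no cuspidal finite weight modules \cite{DG}, but two series of twisted affine Lie superalgebras do.

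The proof of the dichotomy uses neither localization nor the tables of root systems. A dimension count familiar from the Virasoro algebra (cf.\ \cite{M1}) shows that either the module is smooth, or its multiplicities are bounded along each line $\lambda+\bbZ\delta$. In the first case we prove a growth estimate, which allows us to use the cone of injective roots as in \cite{Fe,DMP}. In the second case we show that the module satisfies a quadratic identity; this is the main step. We then adapt the $A$-cover of Billig and Futorny \cite{BF} to obtain an automorphism of nonzero degree. The passage from such an automorphism to a loop module is standard; see \cite{CP,EK}.

The paper is organized as follows. The three subsections of \S\,\ref{prel} deal with general facts, truncated current superalgebras and loop modules. The main theorem is stated and proved in \S\,\ref{results}.

\section{Preliminaries}\label{prel}

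\subsection{General facts}
We work over $\bbC$. Modules and submodules are $\bbZ_2$-graded, and homomorphisms are even unless we say otherwise. In classification statements, a module is identified with its parity change. Root vectors and weight vectors are nonzero and $\bbZ_2$-homogeneous.

Let $\fk$ be a Lie superalgebra and $\ft\subseteq\fk_{\bar0}$ a finite dimensional abelian subalgebra such that $\fk=\bigoplus_{\alpha\in\Phi}\fk^\alpha$, where $\Phi\subseteq\ft^*$ is the set of roots, zero included. For a weight module $V=\bigoplus_{\lambda\in\ft^*}V^\lambda$, set $\supp(V):=\{\lambda\mid V^\lambda\neq0\}$. We call $V$ {\it bounded} if $\sup_\lambda\dim V^\lambda<\infty$.

A {\it functional} is an additive map $\zeta:\bbZ\Phi\to\bbR$. Its sign on the roots gives a decomposition $\fk=\fk^-_\zeta\oplus\fk^\circ_\zeta\oplus\fk^+_\zeta$. Let $\Omega$ be a simple weight module over the {\it Levi subalgebra} $\fk_\zeta^\circ$, and let $\fk_\zeta^+$ act on it by zero. Then $U(\fk)\otimes_{U(\fk_\zeta^\circ\oplus\fk_\zeta^+)}\Omega$ has a unique simple quotient, denoted by $\Ind^\fk_\zeta(\Omega)$. A simple weight module $V$ is {\it cuspidal} if its space $V^{\fk_\zeta^+}$ of $\fk_\zeta^+$-invariants is zero for every $\zeta\neq0$. The support of a simple module lies in one coset of $\bbZ\Phi$, so a functional is defined on it up to an additive constant.

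The next two statements are well known; cf.\ \cite{Fe,DMP}.

\begin{Pro}\label{ind}
Let $V$ be a simple weight $\fk$-module and $\zeta$ a functional.
\begin{itemize}
\item[(i)] We have $V^{\fk_\zeta^+}\neq0$ if and only if $\zeta$ attains a maximum on $\supp(V)$. In this case $V^{\fk_\zeta^+}$ is a simple $\fk_\zeta^\circ$-module and $V\simeq\Ind_\zeta^\fk(V^{\fk_\zeta^+})$.
\item[(ii)] Suppose that the root spaces are finite dimensional. Suppose also that $\Phi$ is finite, or lies in finitely many cosets of $\bbZ\delta$ for a root $\delta$ with $\zeta(\delta)\neq0$. Then $\fk_\zeta^\circ$ is finite dimensional and $\Ind_\zeta^\fk$ takes finite weight modules to finite weight modules. If $V^{\fk_\zeta^+}\neq0$, then after an arbitrarily small perturbation of $\zeta$, the $\fk_\zeta^\circ$-module $V^{\fk_\zeta^+}$ is nonzero and cuspidal.
\end{itemize}
\end{Pro}

\begin{proof}
(i) A weight vector at which $\zeta$ is maximal is $\fk_\zeta^+$-invariant. Conversely, if $v$ is an invariant weight vector, then $V=U(\fk_\zeta^-)U(\fk_\zeta^\circ)v$. So $U(\fk_\zeta^\circ)v$ is the sum of the weight spaces on which $\zeta$ is maximal. The assertions follow.

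(ii) For each $C$, only finitely many roots satisfy $|\zeta(\alpha)|\leq C$. With the PBW theorem, this gives the first two assertions. If $V^{\fk_\zeta^+}$ is not cuspidal, choose a nonzero functional $\eta$ for $\fk_\zeta^\circ$ which shows this, and extend it to $\bbZ\Phi$. The ratio $\eta/\zeta$ is bounded on the roots where $\zeta\neq0$. So for small $\epsilon>0$,
\[
\fk^+_{\zeta+\epsilon\eta}=\fk_\zeta^+\oplus(\fk_\zeta^\circ)_\eta^+ .
\]
This subalgebra has nonzero invariants in $V$, and the new Levi subalgebra is smaller. The process stops after finitely many steps.
\end{proof}

\begin{lem}\label{sl2}
Let $V$ be a simple finite weight $\fk$-module.
\begin{itemize}
\item[(i)] An even $\ad$-nilpotent element acts on $V$ injectively or locally nilpotently.
\item[(ii)] Let $e\in\fk_{\bar0}^\alpha$, $\alpha^\vee\in\ft$ and $f\in\fk_{\bar0}^{-\alpha}$ form an $\mathfrak{sl}_2$-triple, and suppose that $e$ acts locally nilpotently. Then for each $\lambda\in\ft^*$ we have $V^{\lambda+n\alpha}=0$ for $n\gg0$. If $f$ also acts locally nilpotently, the reflection $r_\alpha$ preserves $\supp(V)$.
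\end{itemize}
\end{lem}

\begin{proof}
(i) The vectors killed by a power of the element form a submodule.

(ii) If the first assertion fails, then for infinitely many $n>|\lambda(\alpha^\vee)|$ there is $0\neq v_n\in V^{\lambda+n\alpha}$ with $ev_n=0$. The vectors $f^nv_n\in V^\lambda$ are nonzero, and the Casimir element acts on them by $(\lambda(\alpha^\vee)+2n+1)^2$. This contradicts $\dim V^\lambda<\infty$. The second assertion follows by applying $\exp(e)\exp(-f)\exp(e)$.
\end{proof}

\subsection{On truncated current superalgebras}
From now on, $\fg$ is a basic classical simple Lie superalgebra or a finite dimensional simple Lie algebra. We fix an even nondegenerate supersymmetric invariant form $(\cdot,\cdot)$ and a Cartan subalgebra $H$. Let $\Delta$ be the set of nonzero roots and $\Delta_{\bar0}$ the set of nonzero even roots. For a Levi subalgebra $\fl=\fg_\eta^\circ$, possibly equal to $\fg$, and for $N\geq1$, set
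\[
\fl\langle N\rangle:=\fl\otimes\bbC[s]/(s^N).
\]
Weights of $\fl\langle N\rangle$-modules are taken with respect to $H=H\otimes1$.

Let $W$ be a simple finite weight $\fl\langle N\rangle$-module. Denote by $I(W)$ the set of roots $\alpha\in\Delta_{\bar0}$ of $\fl$ whose root vectors in $\fl\otimes 1$ act injectively on $W$. Let $\Gamma(W)$ be the monoid generated by $I(W)$. There is a finite set $F\subseteq H^*$ with
\begin{equation}\label{cone}
\supp(W)+\Gamma(W)\subseteq\supp(W)\subseteq F+\Gamma(W).
\end{equation}
The first inclusion is clear. For the second, order a basis of $\fl\langle N\rangle$ consisting of root vectors so that those with roots in $I(W)$ come first. By Lemma~\ref{sl2}, the other even basis vectors act locally finitely. Hence the PBW monomials in the basis vectors with roots outside $I(W)$, applied to a fixed weight vector, span a finite dimensional space. We take $F$ to be its set of weights. Lemma~\ref{sl2} and the first inclusion also give, for a nonzero even root $\alpha$ of $\fl$,
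\begin{equation}\label{sat}
m\alpha\in\Gamma(W)\ \text{ for some integer } m>0\quad\Longrightarrow\quad\alpha\in I(W).
\end{equation}

Part (i) of the following proposition is essentially due to Calixto, Futorny and Rocha \cite{CFR}, and to \cite{BLL,La} for Lie algebras. We include a proof for completeness.

\begin{Pro}\label{takiff}
\begin{itemize}
\item[(i)] The simple finite weight $\fg\langle N\rangle$-modules are exactly the modules $\Ind_\eta^{\fg\langle N\rangle}(\Omega\otimes\chi)$. Here $\eta$ is any functional, possibly zero, $\Omega$ is a cuspidal finite weight module over $\fl=\fg_\eta^\circ$ pulled back along $s\mapsto0$, and $\chi$ is a one dimensional $\fl\langle N\rangle$-module which is trivial on $\fl$.
\item[(ii)] Such a module has only scalar even endomorphisms and no nonzero odd ones. Hence, by the density theorem, $U(\fg\langle N\rangle)$ acts densely on it.
\end{itemize}
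\end{Pro}

\begin{proof}
(i) By Proposition~\ref{ind}, it suffices to show that a cuspidal finite weight $\fl\langle N\rangle$-module $W$ has the form $\Omega\otimes\chi$.

An integer valued functional which is nonpositive on $I(W)$ attains a maximum on $\supp(W)$ by (\ref{cone}), so it is zero. Thus every root of $\fl$ has a positive multiple in $\Gamma(W)$. By (\ref{sat}), all nonzero even roots of $\fl$ lie in $I(W)$. Their root vectors therefore act bijectively, and by (\ref{cone}) the multiplicities of $W$ are bounded by some $D$. Moreover, $[\fg^\alpha,\fg^{-\alpha}]$ is spanned by the element of $H$ dual to $\alpha$, and the even roots of $\fl$ span all its roots. So $[\fl,\fl]_{\bar0}$ is spanned by the $\mathfrak{sl}_2$-triples $(e,\alpha^\vee,f)$ of the even roots.

For such a triple, the operators $\varphi_j:=(fs^j)f^{-1}$, $j\geq1$, commute and preserve the weight spaces. They satisfy
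\[
[\alpha^\vee s^j,\varphi_j]=2(\varphi_j^2-\varphi_{2j}).
\]
By Jacobson's lemma, a commutator $[X,Y]$ of matrices which commutes with $Y$ is nilpotent. So $\varphi_j^2-\varphi_{2j}$ is nilpotent on each weight space. Since $\varphi_j=0$ for $j\geq N$, descending induction shows the same for every $\varphi_j$. Thus $(fs^j)^D=0$ on $W$, and likewise $(es^j)^D=0$, for all $j\geq1$.

Let $\fn$ be the ideal $[\fl,\fl]\otimes s\bbC[s]/(s^N)$. By the PBW theorem, $\fn_{\bar0}$ acts locally finitely. By Lie's theorem it has a homogeneous common eigenvector $v$. For $j\geq1$ we have $(es^j)v=(fs^j)v=0$ and $(\alpha^\vee s^j)v=\gamma v$ for some $\gamma\in\bbC$. Hence $(es^j)f^mv=m\gamma f^{m-1}v$, and
\[
0=(es^j)^Df^Dv=D!\,\gamma^Dv.
\]
It follows that $\fn_{\bar0}v=0$. Now $U(\fn)/U(\fn)\fn_{\bar0}$ is finite dimensional and graded by the degree in $s$, so $\fn$ acts nilpotently on its quotient $U(\fn)v$. Therefore $W^\fn$ is a nonzero submodule, and $\fn W=0$. The elements of $Hs^j$, $j\geq1$, then act by endomorphisms of $W$, hence by scalars. These scalars define $\chi$.

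(ii) Let $W$ be such a module. An even endomorphism has an eigenvector, so it is a scalar. Let $B$ be the centralizer of $H$ in $U(\fg\langle N\rangle)$. A nonzero weight space $W^\mu$ is a simple $B$-module. If $W$ has a nonzero odd endomorphism, the image of $B$ in $\End W^\mu$ is a queer matrix superalgebra $M_m(\bbC)\otimes\bbC[\varepsilon]/(\varepsilon^2-1)$, with $\varepsilon$ odd. Its odd part is not spanned by nilpotent elements.

On the other hand, consider the distinguished $\bbZ$-grading of $\fg$, which induces the parity. If $\fg\neq A(n,n)$, it is given by an element of $H$, so $B_{\bar1}=0$. If $\fg=A(n,n)$, the even part has degree zero, so $U(\fg\langle N\rangle)$ has only finitely many nonzero graded components. Then $B_{\bar1}$ is spanned by nilpotent elements. In both cases we have a contradiction.
\end{proof}

\subsection{Affine Lie superalgebras and loop modules}
Let $\sigma$ be the identity of $\fg$, or the standard automorphism defining a twisted affine type \cite{vdL}. For $\fg_{\bar1}\neq0$, the twisted types are $A(2m,2n-1)^{(2)}$, $A(2m-1,2n-1)^{(2)}$ with $(m,n)\neq(1,1)$, $A(2m,2n)^{(4)}$ and $D(m+1,n)^{(2)}$. The automorphism $\sigma$ preserves $H$ and the form. Let $l$ be its order and $\xi$ a primitive $l$-th root of unity. The loop superalgebra is
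\[
L:=\bigoplus_{n\in\bbZ}L_n,\qquad L_n:=\{x\in\fg\mid\sigma(x)=\xi^nx\}\otimes t^n .
\]
We denote its bracket by $[\cdot,\cdot]_\circ$. The {\it affine Lie superalgebra} is $\LL:=L\oplus\bbC c\oplus\bbC d$, where $c$ is central and
\[
[xt^m,yt^n]=[x,y]t^{m+n}+m\delta_{m+n,0}(x,y)c,\qquad[d,xt^n]=n\,xt^n .
\]
An $\LL$-module of level zero is in particular an $L$-module.

Let $\fh$ be the fixed space of $\sigma$ in $H$ and $\pi:H^*\to\fh^*$ the restriction map. Set $\dot R:=\pi(\Delta)\cup\{0\}$. Weights of $\LL$-modules are taken with respect to $\HH:=\fh\oplus\bbC c\oplus\bbC d$. The root system $R$ of $\LL$ satisfies $\bbZ\delta\subseteq R\subseteq\dot R+\bbZ\delta$, where $\delta(d)=1$ and $\delta(\fh\oplus\bbC c)=0$.

For $x\in L$ and $j\in\bbZ$, put
\[
x(j):=t^{lj}x .
\]
Fix a basis $\BB$ of $L_0\oplus\dots\oplus L_{l-1}$ consisting of root vectors, and write $\wt(x)$ for the root of $x$. The elements $x(j)$, for $x\in\BB$ and $j\in\bbZ$, form a basis of $L$. Fix also $h\in\fh$ with $(h,h)\neq0$, and set $L^\times:=[h,L]$. For $\mathfrak m:=[h,\fg]$, the space $\mathfrak m+[\mathfrak m,\mathfrak m]$ is a nonzero ideal of $\fg$, so it equals $\fg$. Therefore
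\begin{equation}\label{gen}
L=L^\times+[L^\times,L^\times]_\circ .
\end{equation}
A module is {\it trivial} if $L$ acts on it by zero. In a nontrivial simple module, no nonzero vector is killed by $L$.

For $a\in\bbC^\times$, define a homomorphism
\[
\ev_a:L\longrightarrow\fg\langle N\rangle,\qquad xt^n\mapsto x\otimes a^n(1+s)^n .
\]

\begin{deft}
A {\it separated product} is an $L$-module
\[
V=\ev_{a_1}^*W_1\otimes\dots\otimes\ev_{a_k}^*W_k\qquad(k\geq1),
\]
where $a_1^l,\dots,a_k^l\in\bbC^\times$ are distinct and $W_1,\dots,W_k$ are nontrivial simple finite weight modules over some $\fg\langle N\rangle$, such that
\begin{equation}\label{sep}
\gamma_i\in\Gamma(W_i)\ \text{ and }\ \pi(\gamma_1+\dots+\gamma_k)=0\quad\Longrightarrow\quad\gamma_1=\dots=\gamma_k=0 .
\end{equation}
\end{deft}

For the untwisted case of the next result, compare \cite{La,CFR}.

\begin{Pro}\label{ungraded}
The nontrivial simple finite $\fh$-weight $L$-modules are exactly the separated products.
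\end{Pro}

\begin{proof}
Let $V$ be such a module and let $V^\mu\neq0$. For $x\in\BB\cap L^\times$, the space
\[
\{f\in\bbC[t^{\pm l}]\mid(fx)V^\mu=0\}
\]
has finite codimension. It is an ideal, because $h(\pm1)$ preserve $V^\mu$ and $[h(\pm1),fx]_\circ$ is a nonzero multiple of $t^{\pm l}fx$. So $fL^\times$ kills $V^\mu$ for some $f\neq0$. By (\ref{gen}), the ideal $f^2L$ kills $V^\mu$, and hence $V$. Replace $f^2$ by a multiple of the form $\prod_{i=1}^k(t^l-a_i^l)^N$ with distinct $a_i^l\in\bbC^\times$. By the Chinese remainder theorem, $(\ev_{a_1},\dots,\ev_{a_k})$ identifies the corresponding quotient of $L$ with $\fg\langle N\rangle^{\oplus k}$.

The subalgebra $H^{\oplus k}$ preserves $V^\mu$, so it has a common eigenvector. Thus $V$ is a finite weight module with respect to $H^{\oplus k}$. Let $B$ be the centralizer of $H$ in the enveloping algebra of the first summand $\fg\langle N\rangle$. Choose a simple $B$-submodule $E$ of an $H^{\oplus k}$-weight space, and let $W_1$ be the module it generates over the first summand. Then $W_1$ is a finite weight module and $E$ is one of its weight spaces. A nonzero submodule of $W_1$ generates $V$ over the other summands, so it has all the $H$-weights of $W_1$, and hence contains $E$. Thus $W_1$ is simple. Over the first summand, $V$ is a sum of copies of $W_1$, up to parity. By Proposition~\ref{takiff}(ii) and induction, $V\simeq W_1\otimes\dots\otimes W_k$ with simple finite weight modules $W_i$, and we may omit the trivial factors. Conversely, any such tensor product is simple, by density.

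It remains to show that the $\fh$-multiplicities are finite if and only if (\ref{sep}) holds. They are finite if and only if the map $(\mu_i)\mapsto\pi(\sum\mu_i)$ has finite fibers on $\prod\supp(W_i)$. By (\ref{cone}), this is equivalent to the same property on the finitely generated monoid $\prod\Gamma(W_i)$. If (\ref{sep}) fails, the fiber over $0$ is infinite. Conversely, suppose that some fiber is infinite, and write its elements in terms of the generators. By Dickson's lemma, an infinite subset of $(\bbZ^{\geq0})^m$ has two elements which are comparable coordinatewise. So two elements of the fiber differ by a nonzero element of the monoid, and (\ref{sep}) fails.
\end{proof}

For an $L$-module $V$ and $b\in\bbC$, the {\it loop module} $\widehat V_b:=V\otimes\bbC[t^{\pm1}]$ is the $\LL$-module of level zero given by
\[
x(v\otimes t^m)=xv\otimes t^{m+n}\quad(x\in L_n),\qquad d(v\otimes t^m)=(b+m)\,v\otimes t^m .
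\]
The {\it shift} $M[b]$ of an $\LL$-module $M$ is obtained by replacing the action of $d$ with that of $d-b$. Thus $M[b]^\lambda=M^{\lambda+b\delta}$. For $a\in\bbC^\times$, let $V^a$ be $V$ with the action of each $L_n$ multiplied by $a^n$. For a separated product, this replaces every $a_i$ by $aa_i$.

\begin{Pro}\label{loop}
Let $V$ and $V'$ be separated products. Then $\widehat V_b$ is a finite direct sum of nontrivial simple finite weight modules, which are shifts of one another. The summands of $\widehat V_b$ are shifts of those of $\widehat{V'}_{b'}$ if and only if $V'\simeq V^a$ for some $a\in\bbC^\times$.
\end{Pro}

\begin{proof}
Let $V^\mu\neq0$. By density, the centralizer of $\fh$ in $U(L)$ maps onto $\End V^\mu$. Its intersection with $U(L)L$ maps onto an ideal, which is nonzero because $U(L)LV^\mu=V$, and so is all of $\End V^\mu$. The finite dimensional quotient of $L$ through which it acts on $V$ is spanned by the images of the $L_n$ with $n>0$. Hence $\End V^\mu$ is spanned by images of elements of $U(L)$ whose weights lie in $\bbZ^{>0}\delta$.

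Every matrix algebra admits a multilinear polynomial whose values are scalars and are not all zero \cite{Fo}. Evaluating it on such elements, we obtain an element of weight in $\bbZ^{>0}\delta$ which acts on $V^\mu$ as the identity. The same holds for $\bbZ^{<0}\delta$. Taking powers, we find $r>0$ such that
\[
X_\mu:=X\cap(V^\mu\otimes\bbC[t^{\pm1}])
\]
is stable under $t^{\pm r}$ for every submodule $X$ of $\widehat V_b$.

A nonzero submodule has the form $X=\bigoplus X_n\otimes t^n$ with $\sum X_n=V$. So $X_\mu$ is a free $\bbC[t^{\pm r}]$-module of positive rank $\sum_{n=0}^{r-1}\dim(X_n\cap V^\mu)$. Choose $X$ for which this rank is minimal and which is generated by $X_\mu$. Then $X$ is simple, and $\widehat V_b=\sum_nt^nX$. Thus $\widehat V_b$ is a direct sum of at most $r\dim V^\mu$ shifts of $X$. These are nontrivial, since they map onto $V$ under $t\mapsto1$.

Suppose that the summands of the two loop modules are shifts of one another. Then $\Hom_L(\widehat V_b,V')\neq0$. This space is finite dimensional, because $\widehat V_b$ is finitely generated over $L$, and $t$ acts invertibly on it. An eigenvector of $t$ is a nonzero homomorphism from $\widehat V_b/(t-a)\widehat V_b\simeq V^a$ to $V'$, hence an isomorphism. Conversely, $v\otimes t^n\mapsto a^nv\otimes t^n$ identifies the loop modules of $V$ and $V^a$.
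\end{proof}

\section{Main results}\label{results}

Let $S\subseteq R$ satisfy $S=-S$, $(S+S)\cap R\subseteq S$ and $\bbZ\delta\subseteq S$, and put
\[
\GG:=\GG_S:=\bigoplus_{\alpha\in S}\LL^\alpha .
\]
The main case is $\GG=\LL$; the general case covers the subalgebras of \cite{DKY}. For a $\GG$-module $M$ and $N\geq1$, set
\[
M\{N\}:=\{v\in M\mid(\GG\cap L_n)v=0\ \text{ for all }n\geq N\}.
\]
The union of these spaces is a submodule. We call $M$ {\it up-smooth} if this union is $M$, and we define {\it down-smooth} modules in the same way using $n\leq-N$. The arguments below are symmetric under reversal of the grading.

\begin{lem}\label{tri}
Let $M$ be a nontrivial simple finite weight $\LL$-module.
\begin{itemize}
\item[(i)] If a nonzero vector is killed by $L_n,\dots,L_{n+2l-1}$ for some $n\geq1$, then $M$ is up-smooth.
\item[(ii)] $M$ is not both up-smooth and down-smooth.
\item[(iii)] If $M$ is neither up-smooth nor down-smooth, then
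\begin{equation}\label{bdd}
\sup_{n\in\bbZ}\dim M^{\lambda+n\delta}<\infty\qquad\text{for every }\lambda\in\HH^* .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $k\geq(n+l)^2$ and choose $p$ with $p(n+l-1)\leq k\leq p(n+l)$. Since $\fg=[\fg,\fg]$, the space $L_k$ is spanned by elements $[x_1,[x_2,\dots,x_p]]t^k$ such that $x_it^{n_i}\in L$, $n\leq n_i<n+l$ and $\sum n_i\equiv k\pmod l$. We have $0\leq k-\sum n_i\leq pl$. So we can raise some of the $n_i$ by $l$ to make their sum equal to $k$. Hence $L_k$ lies in the subalgebra generated by $L_n,\dots,L_{n+2l-1}$, and (i) follows from the simplicity of $M$.

(ii) Suppose that $v\neq0$ is killed by $L_k$ for $|k|\gg0$. If $x,y$ are eigenvectors of $\sigma$ with $[x,y]t^n\in L\setminus\{0\}$, then
\[
[xt^k,yt^{n-k}]=[x,y]t^n+k\delta_{n,0}(x,y)c
\]
kills $v$ for infinitely many $k$. So $[x,y]t^n$ kills $v$. Thus $Lv=0$, a contradiction.

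(iii) Let $n\geq1$. By (i), a basis of root vectors of $L_n\oplus\dots\oplus L_{n+2l-1}$ embeds $M^{\lambda-n\delta}$ in a direct sum of $2\dim\fg$ spaces of the form $M^{\lambda+\dot\alpha+j\delta}$, with $\dot\alpha\in\dot R$ and $0\leq j<2l$. This bounds $\dim M^{\lambda-n\delta}$ independently of $n$. The spaces $M^{\lambda+n\delta}$ are treated symmetrically.
\end{proof}

We first study smooth modules.

\begin{lem}\label{growth}
Let $M$ be a nontrivial up-smooth simple finite weight $\LL$-module. Then for all $\lambda\in\HH^*$ and $N\geq1$,
\begin{equation}\label{top}
M\{N\}\cap M^{\lambda+n\delta}=0\qquad\text{for }n\gg0 .
\end{equation}
\end{lem}

\begin{proof}
As $\lambda$ is arbitrary, it suffices to consider the weights $\lambda+nl\delta$. Put
\[
D:=\max_{x,y\in\BB}\dim M^{\lambda+\wt(x)+\wt(y)},\qquad m:=(D+2)\dim\fg,\qquad K:=N+4 .
\]
Suppose that $0\neq w\in M\{N\}\cap M^{\lambda+nl\delta}$ with $n\geq2(mK+1)+N+3$.

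By Lemma~\ref{tri}(i),(ii), no nonzero vector is killed by $2l$ consecutive spaces $L_k$ of negative degree. In particular, $L_kw\neq0$ for some $-2l\leq k<0$. Since $L$ is perfect, there are $x,x'\in\BB$ and $a\in\{1,2,3\}$ such that $[x',x]_\circ(-a)$ has degree $k$ and
\[
w':=[x',x]_\circ(-a)\,w\neq0 .
\]
Likewise, for each $1\leq p\leq m$ there are $y\in\BB$ and $i\in\{pK,pK+1\}$ with $y(-i)w'\neq0$. By the pigeonhole principle, we obtain a single $y\in\BB$ and a set $J$ of $D+2$ integers in $[K,mK+1]$, any two differing by at least $N+3$, such that $y(-i)w'\neq0$ for all $i\in J$. For $i,j\in J$, set
\[
u_i:=y(-i)\,x(i-n)\,w\in M^{\lambda+\wt(x)+\wt(y)},\qquad X_j:=x'(n-j-a).
\]
Since $n-i-j-a\geq N$, both $X_j$ and $[X_j,y(-i)]$ kill $w$. Hence, for $i\geq j$,
\[
X_ju_i=[[x',y]_\circ,x]_\circ(-j-a)\,w\ \pm\ y(-i)\,[x',x]_\circ(i-j-a)\,w .
\]
There are no central terms, because all brackets involved have nonzero degree. The first summand does not depend on $i$. The second is zero if $i>j$, and equals $\pm y(-j)w'\neq0$ if $i=j$.

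Let $i_*:=\max J$. Then $X_j(u_i-u_{i_*})$ is zero for $j<i<i_*$ and nonzero for $j=i<i_*$. So the $D+1$ vectors $u_i-u_{i_*}$, $i\in J\setminus\{i_*\}$, are linearly independent. This contradicts the choice of $D$.
\end{proof}

\begin{Pro}\label{smooth}
Let $M$ be an up-smooth simple finite weight $\GG$-module which satisfies {\rm(\ref{top})} for all $\lambda$ and $N$. Then $M\simeq\Ind_\zeta^\GG(\Omega)$, where $\zeta(\delta)>0$ and $\Omega$ is a cuspidal finite weight module over the finite dimensional superalgebra $\GG_\zeta^\circ$.
\end{Pro}

\begin{proof}
Let $\kappa$ be the cardinality of $\dot R$. An even root vector $x\in\GG\cap L_n$ whose root is not in $\bbZ\delta$ satisfies $(\ad x)^\kappa=0$. So it acts injectively or locally nilpotently. Moreover, the formula $yx^j=\sum_{i<\kappa}\binom ji x^{j-i}(-\ad x)^i(y)$ gives
\begin{equation}\label{thr}
x^jM\{N\}\subseteq M\{N+\kappa|n|\}\qquad\text{for all }j\geq0 .
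\end{equation}

Let $I$ be the set of roots of those $x$ as above which act injectively. Fix a weight vector $v$, of weight $\lambda$. Since $M$ is up-smooth, each set $\{n\mid\dot\alpha+n\delta\in I\}$ is bounded above. Hence $I\subseteq I'-\bbZ^{\geq0}\delta$ for a finite subset $I'\subseteq I$.

Suppose that $\beta_1+\dots+\beta_m=k\delta$ with $\beta_i\in I'$ and $k>0$. Let $x_i$ be corresponding injective root vectors. The vectors $x_1^j\cdots x_m^jv$, $j\geq0$, are nonzero and have weights $\lambda+jk\delta$. By (\ref{thr}) they all lie in a single space $M\{N\}$, which contradicts (\ref{top}). Therefore $\delta$ is not in the rational cone generated by $I'$ and $-\delta$. By Farkas' lemma, there is a functional $\zeta$ with $\zeta(\delta)>0$ which is nonpositive on $I'$, and hence on $I$.

Every root vector $x\in\GG_\zeta^+$ acts locally nilpotently. If $x$ is even and its root is not in $\bbZ\delta$, this holds because its root is not in $I$. If its root is in $\bbZ^{>0}\delta$, then $x$ preserves each $M\{N\}$, and we apply (\ref{top}). If $x$ is odd, we use $x^2=\frac12[x,x]$.

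All but finitely many root spaces of $\GG_\zeta^+$ kill $v$. Place them last in a PBW ordering. We then see that $U(\GG_\zeta^+)v$ is finite dimensional. A weight vector in it with maximal value of $\zeta$ is $\GG_\zeta^+$-invariant, and Proposition~\ref{ind} completes the proof.
\end{proof}

A root $\beta$ is {\it real} if $(\beta,\beta)\neq0$. In that case $\dim\LL^\beta=1$. If $\beta$ is even, $\LL^{\pm\beta}$ generate a copy of $\mathfrak{sl}_2$. If $\beta$ is odd, the square of its root vector is a root vector for the even real root $2\beta$. So the conclusions of Lemma~\ref{sl2} hold for all real roots, and we may speak of injective, locally nilpotent and hybrid real roots of a simple finite weight $\GG$-module, as in the introduction.

\begin{Pro}\label{hybrid}
Let $M$ be a simple finite weight $\GG$-module.
\begin{itemize}
\item[(i)] If $M$ has a hybrid root, then $M\simeq\Ind_\zeta^\GG(\Omega)$ with $\zeta(\delta)\neq0$ and $\Omega$ cuspidal.
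\item[(ii)] If $M$ is of this form and has level zero, then $\LL^\beta M=0$ for every real root $\beta\in S$ which is not hybrid.
\end{itemize}
\end{Pro}

\begin{proof}
(i) Let $\beta$ be locally nilpotent and $\beta-r\delta$ injective. By symmetry we assume $r>0$. If $n>0$ and $\lambda+nr\delta\in\supp(M)$, then
\[
\lambda+n\beta=(\lambda+nr\delta)+n(\beta-r\delta)\in\supp(M).
\]
By Lemma~\ref{sl2}, this happens for only finitely many $n$. As $\lambda$ is arbitrary, $M^{\lambda+n\delta}=0$ for $n\gg0$. So $M$ is up-smooth and Proposition~\ref{smooth} applies.

(ii) Real roots with $\zeta>0$ are locally nilpotent. Since $\beta$ is not hybrid, all roots in $\beta+\bbZ\delta$ are locally nilpotent. Choose two of them, $\gamma\neq\gamma'$, on which $\zeta$ is negative. Then $-\gamma$ and $-\gamma'$ are locally nilpotent too, so $r_\gamma$ and $r_{\gamma'}$ preserve $\supp(M)$. For $\lambda\in\supp(M)$ we have $(\lambda,\delta)=\lambda(c)=0$, and therefore
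\[
(r_\gamma r_{\gamma'})^n\lambda=\lambda+n\,\frac{2(\lambda,\beta)}{(\beta,\beta)}\,(\gamma-\gamma')\qquad(n\in\bbZ).
\]
Since $\zeta$ is bounded above on $\supp(M)$ and $\zeta(\gamma-\gamma')\neq0$, every weight of $M$ is orthogonal to $\beta$. Thus $\lambda$ and $\lambda+\beta$ are never both weights.
\end{proof}

We now turn to the remaining case of Lemma~\ref{tri}.

\begin{Pro}\label{periodic}
Let $M$ be a nontrivial simple weight $\LL$-module satisfying {\rm(\ref{bdd})}. Then $M$ has level zero and $M\simeq M[r]$ for some integer $r>0$. Moreover, $M$ embeds in $\widehat V_b$ for some $b\in\bbC$ and some nontrivial simple finite $\fh$-weight $L$-module $V$.
\end{Pro}

\begin{proof}
{\bf Step 1: The level is zero.}
Otherwise $h(\pm1)$ and $h(\pm2)$ give an action of the second Weyl algebra on $M$. By (\ref{bdd}), a weight vector generates a module of Gelfand--Kirillov dimension at most $1$ over it. By Bernstein's inequality, every nonzero module over this algebra has Gelfand--Kirillov dimension at least $2$, a contradiction.

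From now on $M$ is an $L$-module, and $p:=h(1)$ and $q:=h(-1)$ commute on it.

\smallskip
{\bf Step 2: Choice of a vector.}
We claim that, after reversing the grading if necessary, there are a weight vector $v$ and $\kappa\in\bbC$ with $pqv=\kappa v$ such that one of the following holds:
\begin{itemize}
\item[(a)] $\kappa\neq0$;
\item[(b)] $\kappa=0$, $qv=0$, and $p^jv\neq0$ for all $j\geq0$.
\end{itemize}
Take an eigenvector $v$ of $pq$ in a weight space, and suppose that its eigenvalue is $0$. Then either $qv=0$, or $qv$ is a weight vector killed by $p$. By symmetry, we may assume that $qv=0$. If (b) fails, some $v':=p^jv\neq0$ is killed by both $p$ and $q$. By (\ref{gen}) there is a root vector $x\in L^\times$ with $xv'\neq0$. Writing $[h,x]=ax$ with $a\neq0$, we get $pq\,xv'=a^2xv'$. So $xv'$ satisfies (a), and the claim is proved.

Let $\mu$ be the weight of $v$ and put $v_j:=p^jv$ for $j\geq0$. In case (a), put also $v_{-j}:=\kappa^{-j}q^jv$ and $P:=\bbC[u^{\pm1}]$. In case (b), put $P:=\bbC[u]$, and read all terms containing the factor $\kappa$ as zero. In both cases
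\[
0\neq v_j\in M^{\mu+jl\delta},\qquad pv_j=v_{j+1},\qquad qv_j=\kappa v_{j-1}.
\]
For $x\in L$, define a linear map
\[
\psi_x:P\longrightarrow M,\qquad u^j\mapsto x(-j)v_j .
\]

\smallskip
{\bf Step 3: There is $0\neq f\in\bbC[u]$ with $\psi_x(fP)=0$ for all $x\in L^\times$.}
Since $\BB$ is finite, it suffices to fix $x\in\BB$ with $[h,x]=ax$, $a\neq0$, and to find a nonzero ideal of $P$ contained in
\[
K_n:=\ker\psi_{x(n)}\qquad\text{for all }n\in\bbZ .
\]
The image of $\psi_{x(n)}$ lies in $M^{\mu+\wt(x)+nl\delta}$. So by (\ref{bdd}), the codimensions of the $K_n$ are bounded by some $D$. For $G\in P$, a direct computation gives
\[
p\,\psi_{x(n)}(G)=\psi_{x(n+1)}\big((a+u)G\big),\qquad
q\,\psi_{x(n)}(G)=\psi_{x(n-1)}\big((a+\kappa u^{-1})G\big).
\]
Hence
\begin{equation}\label{K}
(a+u)K_n\subseteq K_{n+1},\qquad(a+\kappa u^{-1})K_n\subseteq K_{n-1}.
\end{equation}
In particular, $K_n$ is stable under multiplication by $g:=(a+u)(a+\kappa u^{-1})$. Note that $P$ is a free $\bbC[g]$-module, of rank $2$ in case (a) and of rank $1$ in case (b).

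Let $I_n$ be the largest ideal of $P$ contained in $K_n$. If $\chi_n$ is the characteristic polynomial of $g$ on $P/K_n$, then $\chi_n(g)P\subseteq I_n$. So $\dim P/I_n\leq2D$. By (\ref{K}), we have $g^{|n|}I_0\subseteq I_n$. Choose $0\neq f_0\in I_0$. Then $gf_0$ is nilpotent in each of the algebras $P/I_n$, whose dimensions are at most $2D$. Thus $(gf_0)^{2D}\in I_n$ for all $n$, as required.

\smallskip
{\bf Step 4: A quadratic identity.}
For homogeneous $x,y\in L$, define a linear map
\[
\psi_{x,y}:\bbC[u_1,u_2]\longrightarrow M,\qquad u_1^ju_2^k\mapsto x(-j)\,y(-k)\,v_{j+k}.
\]
Checking on monomials, we find
\begin{gather}
\psi_{x,y}\big(u_1^jG(u_2)\big)=x(-j)\,\psi_{y(j)}\big(u^jG(u)\big),\label{A}\\
\psi_{x,y}\big(F(u_1,u_2)\big)-(-1)^{|x||y|}\psi_{y,x}\big(F(u_2,u_1)\big)=\psi_{[x,y]_\circ}\big(F(u,u)\big).\label{B}
\end{gather}
Take $x,y\in L^\times$ and $F=u_1^if(u_1)f(u_2)$ with $i\geq0$. By Step 3 and (\ref{A}), the left side of (\ref{B}) vanishes. Using (\ref{gen}), we conclude that $\psi_x$ kills $f^2\bbC[u]$ for every $x\in L$.

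Now let $x,y\in L$ be arbitrary homogeneous elements. By (\ref{A}), $\psi_{x,y}$ kills the ideal generated by $f(u_2)^2$. By (\ref{B}), it then kills the ideal generated by $f(u_1)^2$ as well. The sum of these two ideals has finite codimension, so it contains a nonzero homogeneous polynomial $F=\sum_{j=0}^mF_ju_1^{m-j}u_2^j$. The equality $\psi_{x(m),y}(F)=0$ says that the operator
\[
\omega(x,y):=\sum_{j=0}^mF_j\,x(j)\,y(-j)
\]
kills $v_m$. For homogeneous $z\in L$, and also for $z=d$, we have
\[
[z,\omega(x,y)]=\omega([z,x],y)+(-1)^{|z||x|}\omega(x,[z,y]),
\]
where the brackets on the right are taken modulo $c$. So the common kernel of all the operators $\omega(x,y)$ is a nonzero submodule. Therefore
\begin{equation}\label{quad}
\omega(x,y)M=0\qquad(x,y\in L).
\end{equation}
Since $x$ and $y$ are arbitrary, we may shift the index and decrease $m$ so that $F_0F_m\neq0$.

\smallskip
{\bf Step 5: Periodicity.}
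Regard $L\otimes M$ as an $\LL$-module of level zero. For $k\in\bbZ$, the map
\[
\rho_k:L\otimes M\longrightarrow M[kl],\qquad x\otimes w\mapsto x(k)w,
\]
is an $\LL$-module homomorphism. It is surjective because $LM=M$. Set $Y:=\bigcap_k\ker\rho_k$ and $\widetilde M:=(L\otimes M)/Y$. By (\ref{quad}),
\[
\sum_{j=0}^mF_j\,x(j)\otimes y(-j)w\in Y\qquad(x,y\in L,\ w\in M).
\]
Since $LM=M$ and $F_0F_m\neq0$, it follows that modulo $Y$, for every $x\in L$,
\[
x\otimes M\subseteq\sum_{j=1}^mx(j)\otimes M\qquad\text{and}\qquad x(m)\otimes M\subseteq\sum_{j=0}^{m-1}x(j)\otimes M .
\]
So $\widetilde M$ is spanned by the images of the spaces $x(j)\otimes M$ with $x\in\BB$ and $0\leq j<m$. In particular, $\widetilde M$ is a finite weight module.

Suppose that the simple modules $M[kl]$, $k\geq0$, are pairwise non-isomorphic. Then $\widetilde M$ maps onto $\bigoplus_{k=0}^nM[kl]$ for every $n$. Since $0\neq v_k\in M[kl]^\mu$, we get $\dim\widetilde M^\mu>n$ for every $n$, a contradiction. Hence there is an even isomorphism $M\simeq M[r]$ for some $r>0$.

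\smallskip
{\bf Step 6: The embedding.}
By Step 5, there is an $L$-module automorphism $\theta$ of $M$ with $\theta M^\lambda=M^{\lambda+r\delta}$. Let $b:=\mu(d)$. As an $\fh$-module, $M/(\theta-1)M$ is isomorphic to the sum of the eigenspaces of $d$ for the eigenvalues $b,\dots,b+r-1$. So it is a nonzero finite $\fh$-weight $L$-module. It is generated by the image of $v$, and hence has a simple quotient $V$.

Denote the projection $M\to V$ by $w\mapsto\bar w$. The map sending $w$ to $\bar w\otimes t^n$ whenever $dw=(b+n)w$ is a nonzero $\LL$-module homomorphism $M\to\widehat V_b$. It is injective since $M$ is simple, and $V$ is nontrivial since $M$ is.
\end{proof}

We can now state the main result. For a separated product $V=\bigotimes_{i=1}^k\ev_{a_i}^*W_i$, consider the linear map
\[
\Pi_V:\bigoplus_{i=1}^k\bbQ I(W_i)\longrightarrow\bbQ\dot R,\qquad(\gamma_i)\mapsto\pi(\gamma_1+\dots+\gamma_k),
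\]
where $\bbQ X$ denotes the rational span of $X$.

\begin{Thm}\label{main}
Let $\LL$ be a twisted or untwisted affine Lie superalgebra, and let $M$ be a nontrivial simple finite weight $\LL$-module.
\begin{itemize}
\item[(i)] $M$ is of exactly one of the following two kinds.
\begin{itemize}
\item[(I)] $M\simeq\Ind_\zeta^\LL(\Omega)$, where $\zeta(\delta)\neq0$ and $\Omega$ is a cuspidal finite weight module over the finite dimensional superalgebra $\LL_\zeta^\circ$.
\item[(II)] $M$ is a simple summand of $\widehat V_b$, where $b\in\bbC$ and $V=\bigotimes_{i=1}^k\ev_{a_i}^*W_i$ is a separated product, with factors $W_i$ as in Proposition~{\rm\ref{takiff}}.
\end{itemize}
Conversely, all modules in {\rm(I)} and {\rm(II)} are simple finite weight modules. The modules of kind {\rm(II)}, up to isomorphism and shift, correspond bijectively to the separated products, up to isomorphism and simultaneous rescaling of the $a_i$.
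\item[(ii)] If the level is nonzero, $M$ is of kind {\rm(I)}. If the level is zero, then all real roots are hybrid in case {\rm(I)}, and no real root is hybrid in case {\rm(II)}.
\item[(iii)] $M$ is bounded if and only if it is of kind {\rm(II)}, each $W_i$ is bounded, and $\Pi_V$ is injective.
\item[(iv)] $M$ is cuspidal if and only if it is of kind {\rm(II)}, each $I(W_i)$ is a union of irreducible components of $\Delta_{\bar0}$, and $\Pi_V$ is bijective.
\item[(v)] Suppose that $\LL_{\bar1}\neq0$. Then $\LL$ has a cuspidal finite weight module if and only if one of the following holds:
\begin{itemize}
\item[$\bullet$] $\LL$ is untwisted and $\fg$ is $A(n,n)$, $D(2,1;\alpha)$, or $\mathfrak{osp}(m|2n)$ with $m\in\{1,3,4,5,6\}$;
\item[$\bullet$] $\LL$ is of type $D(1,n)^{(2)}$ or $D(2,n)^{(2)}$, where $D(1,1)^{(2)}\simeq A(0,1)^{(2)}$.
\end{itemize}
\end{itemize}
\end{Thm}

\begin{rem}
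(a) The hypothesis of \cite[Theorem~3.2]{DKY} is that a simple finite weight $\LL$-module of level zero has both hybrid and full-locally nilpotent real roots. By Theorem~\ref{main}(ii), this never happens. If one starts instead from an arbitrary simple finite weight module with a hybrid root over the subalgebra $\GG_T$ of that theorem, then Proposition~\ref{hybrid} shows that it is induced from a cuspidal module over a finite dimensional Levi subalgebra. No bound on the multiplicities is needed.

(b) As in \cite{DKY}, the cuspidal modules over finite dimensional Levi subalgebras are the input of the classification. Different pairs $(\zeta,\Omega)$ may give the same module of kind (I), as happens for highest weight modules under odd reflections. We do not list these coincidences.
\end{rem}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
(i) If $M$ is up-smooth or down-smooth, it is of kind (I) by Lemma~\ref{growth} and Proposition~\ref{smooth}. Otherwise it satisfies (\ref{bdd}) by Lemma~\ref{tri}, and it is of kind (II) by Propositions~\ref{periodic}, \ref{ungraded} and \ref{loop}.

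A module of kind (II) satisfies (\ref{bdd}). So by Proposition~\ref{periodic}, its support is invariant under $\pm r\delta$ for some $r>0$. No functional with $\zeta(\delta)\neq0$ attains a maximum on such a set, so the two kinds are disjoint. The remaining assertions follow from Propositions~\ref{ind} and \ref{loop}.

\smallskip
(ii) Modules of kind (II) have level zero. They have no hybrid root, by Proposition~\ref{hybrid}(i) and part (i). Let $M$ be of kind (I) and level zero, and suppose that a real root $\beta$ is not hybrid. Let $0\neq x\in\LL^\beta$. By Proposition~\ref{hybrid}(ii), all $x(j)$, $j\in\bbZ$, kill $M$. Since $\fg$ is simple, these elements generate $L$ as an ideal. So $M$ is trivial, a contradiction.

\smallskip
(iii) A bounded module satisfies (\ref{bdd}), so it is of kind (II). By Proposition~\ref{loop}, a module $M$ of kind (II) is bounded if and only if $V$ is bounded as an $\fh$-weight module. If the $W_i$ are bounded and $\Pi_V$ is injective, this holds by (\ref{cone}). If some $W_i$ is unbounded, so is $V$. If $\Pi_V$ is not injective, there are $\gamma\neq\gamma'$ in $\prod\Gamma(W_i)$ with the same image. The $n+1$ elements $j\gamma+(n-j)\gamma'$, $0\leq j\leq n$, are distinct and have the same image. So $V$ is unbounded by (\ref{cone}).

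\smallskip
(iv) Modules of kind (I) are not cuspidal. Let $M$ be of kind (II) and set $\Gamma:=\sum_i\pi(\Gamma(W_i))$. The support of $M$ is invariant under $\pm r\delta$, and its restriction to $\fh$ is $\supp(V)$. By (\ref{cone}), a functional which attains a maximum on $\supp(M)$ vanishes on $\delta$ and is nonpositive on $\Gamma$. Conversely, an integer valued functional with these two properties attains a maximum. Therefore $M$ is cuspidal if and only if the rational cone generated by $\Gamma$ is $\bbQ\dot R$. This clearly holds under the conditions in (iv).

Suppose now that this cone is $\bbQ\dot R$. For $\alpha\in I(W_i)$, there is an integer $m>0$ with $-m\pi(\alpha)\in\Gamma$. By (\ref{sep}), we get $-m\alpha\in\Gamma(W_i)$, and so $-\alpha\in I(W_i)$ by (\ref{sat}). Thus each $\Gamma(W_i)$ is a group. Now (\ref{sep}) says that $\Pi_V$ is injective, and it is surjective by assumption.

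Let $\alpha\in I(W_i)$ and $\beta\in\Delta_{\bar0}\setminus I(W_i)$. Both $\pm\beta$ are locally nilpotent on $W_i$, so $r_\beta$ preserves $\supp(W_i)$. Hence $\supp(W_i)$ is stable under adding $r_\beta\alpha$, and $r_\beta\alpha\in I(W_i)$ by Lemma~\ref{sl2}. If $(\alpha,\beta)\neq0$, then $\alpha-r_\beta\alpha$ is a nonzero integer multiple of $\beta$ in the group $\Gamma(W_i)$, contrary to (\ref{sat}). So $I(W_i)$ is orthogonal to its complement, and is a union of irreducible components of $\Delta_{\bar0}$.

\smallskip
(v) We use the following result of Fernando \cite{Fe} (see also \cite{M2}): a finite dimensional simple Lie algebra has a simple finite weight module on which the root vectors of all nonzero roots act injectively if and only if it is of type $A$ or $C$. We claim that $\LL$ has a cuspidal finite weight module if and only if
\begin{equation}\label{crit}
\parbox{4.7in}{there is a union $\Sigma$ of irreducible components of $\Delta_{\bar0}$, each of type $A$ or $C$, such that $\pi:\bbQ\Sigma\to\bbQ\dot R$ is bijective.}
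\end{equation}

Given a cuspidal module, take $\Sigma:=\bigcup_iI(W_i)$. By (iv), only the types need to be checked. Let $\mathfrak s$ be the simple ideal of $\fg_{\bar0}$ attached to a component of $I(W_i)$. Consider a nonzero sum of weight spaces of $W_i$ over one coset of the root lattice of $\mathfrak s$. All its $\mathfrak s$-submodules have constant finite multiplicity on that coset, so it has a simple submodule. Hence $\mathfrak s$ is of type $A$ or $C$.

Conversely, let $\Sigma$ be as in (\ref{crit}). Choose a simple finite weight $\fg_{\bar0}$-module $Y$ on which the root vectors of $\Sigma$ act injectively and those of $\Delta_{\bar0}\setminus\Sigma$ act by zero. The cyclic finite weight module $U(\fg)\otimes_{U(\fg_{\bar0})}Y$ has a simple quotient $W$, which contains $Y$. By Lemma~\ref{sl2}(i), $I(W)=\Sigma$. So $\ev_1^*W$ is a separated product, and the summands of its loop module are cuspidal by (iv). This proves the claim.

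In the untwisted case, (\ref{crit}) says that $\fg_{\bar0}$ is semisimple with all simple ideals of type $A$ or $C$. This gives the first list.

For a twisted type with $\fg=A(m,n)$, the space $\bbQ\dot R$ is the direct sum of the images of the spans of $A_m$ and $A_n$. These images have dimensions $\lceil m/2\rceil$ and $\lceil n/2\rceil$. So (\ref{crit}) holds if and only if $m,n\leq1$, which leaves only $A(0,1)^{(2)}$.

For $D(m+1,n)^{(2)}$, we have $\fg_{\bar0}=\mathfrak{so}_{2m+2}\oplus\mathfrak{sp}_{2n}$ and $\dim\bbQ\dot R=m+n$. Here $\Sigma$ must consist of $C_n$ together with components of the root system of $\mathfrak{so}_{2m+2}$ of total rank $m$. This is impossible for $m\geq2$. For $m=0$ we take $\Sigma=C_n$, and for $m=1$ we add one of the two components $A_1$. This gives the second list and completes the proof.
\end{proof}

\end{document}
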